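\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\bv}[1]{\Vert #1\Vert}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cc}{{}^\frown}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
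\newcommand{\LT}{\mathsf{LT}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\WUF}{\mathsf{WUF}}
\newcommand{\ACWO}{\mathsf{AC}_{\mathrm{WO}}}

\title[\L o\'s's theorem and ultrafilters over ordinals]{\L o\'s's Theorem, ultrafilters over ordinals, and Dependent Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Axiom of Choice, \L o\'s's theorem, Symmetric extension, Ultrafilter, Universal minimal flow}
\subjclass[2020]{Primary 03E25, 03E35, 03C20}

\begin{document}

\begin{abstract}
\L o\'s's theorem and the ultrafilter theorem together imply the Axiom of Choice.
We show that the implication fails when the ultrafilter theorem is restricted to
well-orderable sets: it is consistent that \L o\'s's theorem holds, every filter over an
ordinal extends to an ultrafilter, and some family of pairs has no choice function.
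Ordinals cannot be replaced here by their power sets.
We also show that \L o\'s's theorem, together with the ultrafilter theorem for the cardinals
below a prescribed bound, does not imply Dependent Choice.
These results answer two questions of Usuba, and use no large cardinals.
Along the way we obtain a model of the Boolean prime ideal theorem and choice for
well-ordered families in which the Axiom of Choice fails.
\end{abstract}
\maketitle

\section{Introduction}
Let $\LT$ denote \emph{\L o\'s's theorem}: whenever $U$ is an ultrafilter over $I$ and
$\{M_i\mid i\in I\}$ is a family of structures with non-empty product, a formula holds of
$[f_0],\dotsc,[f_n]$ in $\prod_i M_i/U$ exactly when it holds of $f_0(i),\dotsc,f_n(i)$ in $M_i$
for $U$-almost all $i$. Usuba \cite{U} proved in $\ZF$ that $\LT$ is equivalent to
the elementary equivalence of each structure with all of its ultrapowers.

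How much of the Axiom of Choice ($\AC$) follows from $\LT$ depends on how many ultrafilters there are.
For a set $I$, let $\BPI(I)$ say that every filter over $I$ extends to an ultrafilter.
The Boolean prime ideal theorem $\BPI$ is equivalent to $\forall I\,\BPI(I)$.
At one extreme, $\LT+\BPI$ implies $\AC$ by Howard \cite{H}.
At the other, $\LT$ is trivially true in Blass's model \cite{B}, where all ultrafilters are principal.
In between, Tachtsis \cite{T} derived Countable Choice from $\LT$ and a non-principal
ultrafilter over $\om$, and Usuba obtained the following.
Here $\WUF$ says that there are non-principal ultrafilters over all infinite sets,
and $\AC_{\ka,2}$ is choice for $\ka$-indexed families of pairs.

\begin{thm}[Usuba \cite{U}]\label{usuba}
$\ZF+\LT+\WUF+\neg\AC_{\om_1,2}$ is consistent relative to $\ZFC$.
\end{thm}

All ultrafilters of Usuba's model concentrate on countable sets.
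He also showed that if all infinite cardinals carry uniform ultrafilters, then $\LT$ yields
choice for well-ordered families ($\ACWO$), and so Dependent Choice ($\DC$).
Two questions were left open in \cite[Section 5]{U}.

\begin{question}\label{q1}
Relative to $\ZFC$, can $\AC$ fail in a model of $\ZF+\LT$ which has uniform ultrafilters over all infinite cardinals?
\end{question}

\begin{question}\label{q2}
Does $\DC$ follow from $\LT$ and the existence of a non-principal ultrafilter over $\om$?
\end{question}

The remaining question of \cite{U}, on ultrapower embeddings, was settled by Bilinsky;
see \cite{U2}, which also gives further equivalents of $\LT$.
We know of no earlier answer to the two questions above.

Our main theorem answers Question \ref{q1} positively, with the full ultrafilter theorem for
well-orderable sets in place of the existence of uniform ultrafilters.
Let $\AC_2$ be choice for arbitrary families of pairs.

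\begin{thm}\label{main}
Every model of $\ZFC$ has a symmetric extension satisfying the following:
\begin{enumerate}
\item $\LT$ and $\ACWO$ hold.
\item $\BPI(\la)$ holds for every ordinal $\la$.
\item Every ultrafilter contains a well-orderable set.
\item $\AC_2$ and $\DC_{\om_1}$ fail.
\end{enumerate}
\end{thm}

Clause (2) cannot be raised by even one power set. This is seen in Section \ref{sec3} by
combining Howard's argument with a classical one.

\begin{prop}[In $\ZF$]\label{sharp}
If $\LT$ holds and $\BPI(\p(\la))$ holds for every ordinal $\la$, then $\AC$ holds.
\end{prop}

The model of Theorem \ref{main} is built in two steps. In Section \ref{sec4} we force with the
clopen algebra of a universal minimal flow. This gives the next result, which is of independent interest.
For work on $\BPI$ in the presence of the weaker principle $\DC$, see Pincus \cite{P} and
Kowalczyk--Zapletal \cite{KZ}.

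\begin{thm}\label{bpi}
Every model of $\ZFC$ has a symmetric extension satisfying $\BPI+\ACWO+\neg\AC$.
\end{thm}

In Section \ref{sec5} we enlarge this model without adding sets of ordinals, so that
only the ultrafilters concentrating on well-orderable sets survive.

In Section \ref{sec6} we answer Question \ref{q2} negatively. In fact, no bounded part of
Theorem \ref{main}(2) suffices to derive $\DC$ from $\LT$.

\begin{thm}\label{dc}
Suppose $V$ satisfies $\ZFC$ and $0^\#$ does not exist (for instance, $V=L$).
Let $\ka$ be regular and uncountable. Then $V$ has a symmetric extension with no new
sequences of ordinals of length $<\ka$ which satisfies the following:
\begin{enumerate}
\item $\LT$ and $\WUF$ hold.
\item $\BPI(\la)$ holds for every $\la<\ka$.
\item $\DC$ and $\AC_{\ka,2}$ fail.
\end{enumerate}
\end{thm}

The case $\ka=\om_1$ adds $\neg\DC$ to Theorem \ref{usuba}.

\section{Preliminaries}
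Filters are proper. We refer to Jech \cite{J} for symmetric extensions, for $\DC_{\om_1}$, and for the
equivalence of $\BPI$ with the compactness theorem of propositional logic.
We use $\LT$ only through the following characterization.

\begin{fact}[{\cite[Section 3]{U}}, in $\ZF$]\label{los}
$\LT$ holds if and only if for every ultrafilter $U$ over a set $I$ and every family
$\{A_i\mid i\in I\}$ of non-empty sets, there is $X\in U$ with $\prod_{i\in X}A_i\neq\emptyset$.
\end{fact}

{\bf Every ground model $V$ below satisfies $\ZFC$.}
A symmetric system $\seq{\bbP,\calG,\calF}$ consists of a poset, a group acting on it by
automorphisms, and a normal filter of subgroups. For a generic $G$, the symmetric extension
consists of the values $\dot x^G$ of the hereditarily symmetric names.
We freely use the symmetry lemma: if $p\Vdash\psi(\dot x_0,\dotsc,\dot x_n)$ and $g\in\calG$, then
$gp\Vdash\psi(g\dot x_0,\dotsc,g\dot x_n)$.
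For a set $Y$ of names, put $Y^\bullet=\{\seq{\dot y,1}\mid\dot y\in Y\}$ and $Y^G=\{\dot y^G\mid \dot y\in Y\}$.
Canonical names for pairs and sequences are also marked with $\bullet$.
We say that $H\in\calF$ \emph{supports} $x$ if $x$ has a hereditarily symmetric name fixed by every element of $H$.

\begin{fact}\label{basic}
Let $M$ be the symmetric extension given by $\seq{\bbP,\calG,\calF}$ and $G$, and let $H\in\calF$.
\begin{enumerate}
\item $H$ supports every set definable in $M$ from elements of $V$ and sets supported by $H$.
\item If $Y\in V$ is a set of hereditarily symmetric names, each fixed by $H$, then $Y^G$ is a well-orderable set in $M$.
\item For $S\in M$ there is a $\calG$-invariant set $\calN\in V$ of hereditarily symmetric names such that,
whenever $x\in S$ is supported by $H'\in\calF$, some name for $x$ in $\calN$ is fixed by $H'$.
\end{enumerate}
\end{fact}

These are standard: (1) comes from the symmetry lemma, (2) from an enumeration of $Y$ in $V$, and for (3) one takes
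all hereditarily symmetric names below a large enough name rank. We call a set $\calN$ as in (3) \emph{adequate for $S$}.
By (2) and (3), the elements of $S$ supported by a single $H$ all lie in one well-orderable set of $M$.

We also need four theorems of $\ZFC$.

\begin{fact}\label{classical}
\begin{enumerate}
\item (Ellis--Numakura, see \cite{E}) A non-empty compact Hausdorff semigroup in which every map $z\mapsto z*w$ is
continuous has an idempotent.
\item (See Kat\v etov \cite{Ka}) If $f:X\to X$ has no fixed point, then $X$ can be partitioned into
sets $X_0,X_1,X_2$ with $f[X_i]\cap X_i=\emptyset$.
\item (Skolem; by back-and-forth) If two non-empty open intervals of $\bbQ$ are colored by the same countable set,
and each color is dense in both, then there is a color-preserving order isomorphism between them.
\end{enumerate}
\end{fact}

\begin{fact}[Donder \cite{D}]\label{donder}
Suppose $0^\#$ does not exist. If $\ka<\nu$ are infinite cardinals and $U$ is a uniform ultrafilter over $\nu$,
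then there are $X_\alpha\in U$ for $\alpha<\ka$ such that each point of $\nu$ lies in $X_\alpha$ for only finitely many $\alpha$.
\end{fact}

\section{Howard's theorem for power sets of ordinals}\label{sec3}
The first paragraph of the following proof is Howard's argument \cite{H}. The second is the known argument that
choice for linearly ordered families implies $\AC$; compare Truss \cite{Tr}.

\begin{proof}[Proof of Proposition \ref{sharp}]
Suppose $\BPI(I)$, and let $\{A_i\mid i\in I\}$ be a family of non-empty sets.
The sets $X\subseteq I$ with $\prod_{i\in X}A_i\ne\emptyset$ form an ideal. If this ideal were proper,
some ultrafilter would be disjoint from it, contrary to Fact \ref{los}. So the family has a choice function.

Now fix an ordinal $\mu$, and an ordinal $\theta$ which does not inject into $\p(\mu)$.
Let $I$ be the set of injective, non-surjective maps from ordinals below $\theta$ into $\p(\mu)$.
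The assignment $t\mapsto\{\seq{\xi,\alpha}\mid \xi\in\dom(t),\ \alpha\in t(\xi)\cup\{\mu\}\}$ injects $I$ into the power set of a
well-orderable set, so $\BPI(I)$ holds. Hence we can choose, for each $t\in I$, a subset of $\mu$ outside the range of $t$.
Recursion with these choices well-orders $\p(\mu)$ in fewer than $\theta$ steps.
Thus the power set of every ordinal is well-orderable, which implies $\AC$ by Rubin's theorem \cite[Theorem 9.1]{J}.
\end{proof}

\section{A choiceless model of $\BPI+\ACWO$}\label{sec4}
Two ideas about permutation models motivate this section. One is Blass's connection between $\BPI$ and fixed points of
group actions \cite{B2}. The other is that $\ACWO$ holds when all supports can be moved into a single one, as
bounded subsets of $\bbQ$ can; this is the ``cofinal orbits'' condition of Zapletal \cite{Z}.

Work in $V$. Let $K$ be the group of order automorphisms of $\bbQ$, and for $r\in\bbQ$ let $K_r$ be the
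pointwise stabilizer of $(-\infty,r]$. Then $K_s\subseteq K_r$ for $r\le s$, and $gK_rg^{-1}=K_{g(r)}$. Let
\[
\calA=\{X\subseteq K\mid K_rX=X\text{ for some }r\in\bbQ\}.
\]
This is a Boolean algebra of sets on which $K$ acts by left translation.
By a \emph{$K_r$-algebra} we mean a Boolean algebra on which $K_r$ acts by automorphisms, such that each element is
fixed by $K_s$ for some $s\ge r$.

The next lemma is Ellis's construction of the universal minimal flow \cite{E}, in Boolean form, for the topology on $K$ given by the $K_r$.

\begin{lemma}\label{ellis}
There are a $K$-invariant subalgebra $B$ of $\calA$ and a $K$-equivariant homomorphism $\varphi:\calA\to B$ which is the identity on $B$, such that:
\begin{enumerate}
\item For every non-zero $d\in B$ there are $f_0,\dotsc,f_{m-1}\in K$ with $\bigvee_{i<m}f_id=1$.
\item If $C$ is a $K_r$-algebra which contains $B$, with its action, as a subalgebra, then there is a $K_r$-equivariant
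homomorphism $\rho:C\to B$ which is the identity on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an ultrafilter $z$ of $\calA$, let $\varphi_z(X)=\{g\in K\mid g^{-1}X\in z\}$.
This is a $K$-equivariant endomorphism of $\calA$, and $z=\{X\mid \mathrm{id}\in\varphi_z(X)\}$.
Put $z*w=\varphi_w^{-1}(z)$. Then $\varphi_{z*w}=\varphi_z\circ\varphi_w$, so $*$ is associative,
and $z\mapsto z*w$ is continuous on the Stone space of $\calA$.

Let $I$ be maximal among the proper $K$-invariant ideals of $\calA$.
We have $z\cap I=\emptyset$ if and only if $I\subseteq\ker\varphi_z$. So these $z$ form a non-empty closed
subsemigroup, which contains an idempotent $z$ by Fact \ref{classical}(1).
Let $\varphi=\varphi_z$ and $B=\varphi[\calA]$. By maximality $\ker\varphi=I$, and $B\cong\calA/I$ has no proper non-zero
invariant ideal. This gives (1).

For (2), let $R$ be a set of representatives of the cosets $K_rt$ in $K$. For $t\in R$, extend
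$\{X\in B\mid t\in X\}$ to an ultrafilter $z_t$ of $C$. Define
\[
\psi(c)=\{kt\mid k\in K_r,\ t\in R,\ k^{-1}c\in z_t\}.
\]
Then $\psi:C\to\p(K)$ is a $K_r$-equivariant homomorphism which is the identity on $B$.
Since each $c$ is fixed by some $K_s\subseteq K_r$, its values lie in $\calA$. Take $\rho=\varphi\circ\psi$.
\end{proof}

The action of $K$ extends to the completion $\overline B$ of $B$. For $c\in\overline B$ let
$\pi_r(c)=\bigvee_{k\in K_r}kc$, the least $K_r$-invariant element above $c$.
The following recurrence property is the key to both this section and the next.

\begin{lemma}\label{rec}
Let $q<q'\le s$ be rationals, and let $p\in B$ be fixed by $K_s$. Suppose $\calE\subseteq K$, and
whenever $q\le r<r'\le q'$ there is $e\in\calE\cap K_r$ with $e(s)\le r'$. Then
\[
p\le\pi_{q'}(p)\le\bigvee_{e\in\calE}ep.
\]
\end{lemma}
\begin{proof}
Otherwise there is a non-zero $d\in B$ below $\pi_{q'}(p)$ and disjoint from $ep$ for all $e\in\calE$.
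Take $f_0,\dotsc,f_{m-1}\in K$ with $\bigvee_{i<m}f_id=1$, and rationals $q=r_0<\dots<r_m=q'$.
Reordering the $f_i$ one at a time, we may assume
\begin{equation}\label{greedy}
f_i(r_{i+1})\le f_n(r_{i+1})\quad\text{for }i\le n<m.
\end{equation}
For $n<m$ choose $e_n\in\calE\cap K_{r_n}$ with $e_n(s)\le r_{n+1}$, and put
\[
c_n=\neg\pi_{r_n}(p)\vee e_np.
\]
Then $c_n$ is fixed by $K_{r_{n+1}}$. Also $\pi_{r_n}(c_n)=1$, because $\pi_{r_n}(e_np)=\pi_{r_n}(p)$.
Finally $d\wedge c_n=0$, because $d\le\pi_{q'}(p)\le\pi_{r_n}(p)$.

Let $w_n=\bigwedge_{i<n}f_ic_i$, so that $w_0=1$. We show by induction that $w_n\neq0$ for $n\le m$.
Let $n<m$. For $i<n$, the element $f_ic_i$ is fixed by $K_{f_i(r_{i+1})}$, and $f_i(r_{i+1})\le f_n(r_n)$ by \eqref{greedy}.
So $w_n$ is fixed by $K_{f_n(r_n)}$. If $w_n\wedge f_nc_n=0$, then $w_n$ is disjoint from all
$K_{f_n(r_n)}$-translates of $f_nc_n$. Their join is $f_n\pi_{r_n}(c_n)=1$, so $w_n=0$. This completes the induction.

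But $w_m$ is disjoint from every $f_id$, which is impossible.
\end{proof}

Fix a $V$-generic ultrafilter $G$ of $B$. Let $N$ be the symmetric extension given by the poset $B\setminus\{0\}$,
the group $K$, and the normal filter generated by the $K_r$. Boolean values $\bv{\cdot}$ are taken in $\overline B$.

\begin{lemma}\label{Nbpi}
$\BPI$ holds in $N$.
\end{lemma}
\begin{proof}
Let $F$ be a filter over $S$ in $N$, and take hereditarily symmetric names $\dot F$, $\dot S$.
Since $V[G]$ satisfies $\AC$, there are a name $\dot U$, not necessarily symmetric, and $p_0\in G$ forcing that
$\dot U$ is an ultrafilter over $\dot S$ including $\dot F$. Take $r$ such that $K_r$ fixes $\dot F$, $\dot S$ and $p_0$.
Then $p_0$ forces the same statement about $k\dot U$ for each $k\in K_r$.

Let $K_r$ act on the algebra of all functions $\Phi:K_r\to\overline B$ by $(h\Phi)(k)=h\Phi(h^{-1}k)$,
and identify elements of $B$ with constant functions. Let $\calN$ be adequate for $\p(S)^N$, and for $\dot x\in\calN$ put
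$\Phi_{\dot x}(k)=\bv{\dot x\in k\dot U}$. Then $h\Phi_{\dot x}=\Phi_{h\dot x}$. So $B$ and the $\Phi_{\dot x}$ generate a $K_r$-algebra $C$.
For $p\le p_0$ in $B$ and $\dot x,\dot y,\dot z\in\calN$, the following hold at every coordinate $k$:
\begin{enumerate}
\item If $p\Vdash\dot x\in\dot F$, then $p\le\Phi_{\dot x}$.
\item If $p\Vdash\dot x\cap\dot y\subseteq\dot z\subseteq\dot S$, then $p\wedge\Phi_{\dot x}\wedge\Phi_{\dot y}\le\Phi_{\dot z}$.
\item If $p\Vdash$ ``$\dot x\subseteq\dot S$ and $\dot y=\dot S\setminus\dot x$'', then $p\wedge\Phi_{\dot y}=p\wedge\neg\Phi_{\dot x}$.
\end{enumerate}
Take $\rho:C\to B$ from Lemma \ref{ellis}(2), and put $u_{\dot x}=\rho(\Phi_{\dot x})$. Then (1)--(3) hold with $u$ in place of $\Phi$.
The name $\{\seq{\dot x,u_{\dot x}}\mid\dot x\in\calN,\ u_{\dot x}\ne0\}$ is fixed by $K_r$, so
\[
U'=\{\dot x^G\mid\dot x\in\calN,\ \dot x^G\subseteq S,\ u_{\dot x}\in G\}
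\]
belongs to $N$. By (2), for $\dot x^G\subseteq S$ the truth of $u_{\dot x}\in G$ depends only on $\dot x^G$, and $U'$ is closed under
intersections and supersets. By (1) and (3), $U'$ is an ultrafilter extending $F$ in $N$.
\end{proof}

\begin{lemma}\label{Nwo}
$\ACWO$ holds in $N$.
\end{lemma}
\begin{proof}
Let $\seq{X_\alpha\mid\alpha<\la}\in N$ be a sequence of non-empty sets supported by $K_q$, and let $q'>q$.
Fix $\alpha$ and a name $\dot X$ for $X_\alpha$ fixed by $K_q$. Take $p\in G$ and a hereditarily symmetric $\dot x$ with
$p\Vdash\dot x\in\dot X$, and then $s\ge q'$ such that $K_s$ fixes $p$ and $\dot x$.
Lemma \ref{rec} applies to $\calE=\{e\in K_q\mid e(s)\le q'\}$, so $ep\in G$ for some $e\in\calE$.
Then $(e\dot x)^G\in X_\alpha$, and $e\dot x$ is fixed by $K_{e(s)}\supseteq K_{q'}$.

So each $X_\alpha$ has an element supported by $K_{q'}$. By Fact \ref{basic}, one well-orderable set in $N$ meets every $X_\alpha$.
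\end{proof}

Next we find a copy of $\bbQ$ in $N$ on which $K$ acts. Let $B_0$ be the set of non-zero elements of $B$ fixed by $K_0$.
For $g\in K$ and $r\in\bbQ$ put
\[
\dot\gamma_g=\{\seq{\check p,gp}\mid p\in B_0\},\qquad
\dot a_r=\{\dot\gamma_g\mid g\in K,\ g(0)=r\}^\bullet .
\]
The name $\dot\gamma_g$ is fixed by $K_{g(0)}$, and $h\dot\gamma_g=\dot\gamma_{hg}$. So $\dot a_r$ is hereditarily
symmetric and $h\dot a_r=\dot a_{h(r)}$. Write $\gamma_g$ and $a_r$ for the values of these names.

\begin{lemma}\label{distinct}
If $s<r$, then $a_s\ne a_r$.
\end{lemma}
\begin{proof}
It suffices to show $\gamma_g\ne\gamma_h$ whenever $g(0)=r$ and $h(0)=s$.
Let $\sigma=h^{-1}g$. Then $\sigma(0)>0$, so $\sigma K_0\sigma^{-1}\subseteq K_0$ and $\sigma\notin K_0$.
Hence $K_0t\mapsto K_0\sigma t$ is a well-defined map on cosets with no fixed point.
By Fact \ref{classical}(2), $K$ is the union of sets $X_0,X_1,X_2$ with $K_0X_i=X_i$ and $\sigma X_i\cap X_i=\emptyset$.
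The elements $p_i=\varphi(X_i)$ are fixed by $K_0$, have join $1$, and satisfy $gp_i\wedge hp_i=0$.
Choose $i$ with $gp_i\in G$. Then $p_i\in\gamma_g\setminus\gamma_h$.
\end{proof}

Let $A=\{a_r\mid r\in\bbQ\}$, ordered so that $r\mapsto a_r$ is an isomorphism. This linear order belongs to $N$.
Each of its proper initial segments is countable in $N$, since $K_r$ fixes $\dot a_s$ for all $s\le r$.

\begin{proof}[Proof of Theorem \ref{bpi}]
It remains to see that $A$ is not well-orderable in $N$. Suppose $\dot f$ is a name, fixed by $K_q$, for an injection $f$ of $A$ into the ordinals.
Take $q<q'<r$, and $p\in G$ deciding $\dot f(\dot a_r)$. Choose $s\ge r$ such that $K_s$ fixes $p$.
By Lemma \ref{rec} there is $e\in K_q$ with $e(s)\le q'$ and $ep\in G$.
Then $f(a_{e(r)})=f(a_r)$ and $e(r)<r$, contrary to Lemma \ref{distinct}.
\end{proof}

\section{Choiceless models of $\LT$ (I)}\label{sec5}
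We keep $B$, $G$, $N$ and $A$. We shall pass to a finer symmetric system, which adds subsets of $A$ that can be
complemented on a final segment without disturbing a given condition.
Such tail flips originate in Feferman's model \cite{F}.

In $V$, fix a map $\ell:\bbQ\to[\bbQ]^{<\om}$ which takes each value on a dense set, and put $\ell_q(y)=\ell(y)\cap(-\infty,q]$.
Let $\Gamma$ be the set of $g\in K$ such that for every $q\in\bbQ$ there are $r\ge q$ and a finite $u\subseteq(-\infty,q]$ with
\begin{equation}\label{star}
\ell_{g(q)}(g(y))=g[\ell_q(y)\sd u]\quad\text{for all }y>r.
\end{equation}
This is a subgroup of $K$. Indeed, if $u$ works for $g$ at $q$ and $v$ works for $h$ at $g(q)$, then $u\sd g^{-1}[v]$ works for $hg$ at $q$,
and $g[u]$ works for $g^{-1}$ at $g(q)$. Define
\[
H_q=\{h\in\Gamma\cap K_q\mid\ell_q\circ h=\ell_q\},\qquad H_{q,r}=H_q\cap K_r.
\]
These groups decrease as $q$ and $r$ increase. Note that $H_{q,q}=H_q$, and $H_r\subseteq H_{q,r}$ for $q\le r$.

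\begin{lemma}\label{group}
\begin{enumerate}
\item If $g\in\Gamma$ satisfies \eqref{star} for $q\le r$ and $u$, then $gH_{q,r}g^{-1}=H_{g(q),g(r)}$.
\item Let $f:(-\infty,s]\to(-\infty,t]$ be an order isomorphism and $u\subseteq(-\infty,s]$ finite.
Then $f$ extends to some $g\in\Gamma$ with $\ell_t(g(y))=f[\ell_s(y)\sd u]$ for all $y>s$.
\item If $r<r'$ and $r<s$, then there is $e\in H_r$ with $e(s)<r'$ and $eH_se^{-1}=H_{e(s)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Conjugation by $g$ maps $\Gamma\cap K_r$ onto $\Gamma\cap K_{g(r)}$. Let $h\in\Gamma\cap K_r$ and $y>r$.
Then $h(y)>r$, so by \eqref{star} we have $\ell_q(h(y))=\ell_q(y)$ if and only if $\ell_{g(q)}(gh(y))=\ell_{g(q)}(g(y))$.
Hence $h$ preserves $\ell_q$ if and only if $ghg^{-1}$ preserves $\ell_{g(q)}$.

(2) Put $s_n=s+n$ and $t_0=t$. Suppose $g$ has been defined as an isomorphism of $(-\infty,s_n]$ onto $(-\infty,t_n]$.
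Both $y\mapsto g[\ell_{s_n}(y)\sd u]$ and $\ell_{t_n}$ color $\bbQ$ by the finite subsets of $(-\infty,t_n]$, with every color dense.
Choose $t_{n+1}>t_n+1$ whose second color is the first color of $s_{n+1}$. By Fact \ref{classical}(3), we can extend $g$ to map
$(s_n,s_{n+1}]$ onto $(t_n,t_{n+1}]$ so that $\ell_{t_n}(g(y))=g[\ell_{s_n}(y)\sd u]$ on this interval.
The resulting $g\in K$ satisfies
\[
\ell_{g(q)}(g(y))=g[\ell_q(y)\sd(u\cap(-\infty,q])]\quad\text{whenever }q\le s_n<y.
\]
So $g\in\Gamma$, and the case $q=s_0$ is the required equation.

(3) Choose $t\in(r,r')$ with $\ell_r(t)=\ell_r(s)$. By Fact \ref{classical}(3), there is an isomorphism $f:(-\infty,s]\to(-\infty,t]$ which
preserves $\ell_r$ and is the identity on $(-\infty,r]$. Extend it to $e$ by (2) with $u=\emptyset$.
Then $e\in H_r$, and $eH_{s,s}e^{-1}=H_{t,t}$ by (1).
\end{proof}

By (1), for $g\in\Gamma$ and $q\in\bbQ$ we have $gH_qg^{-1}\supseteq H_{g(r)}$ for all large $r$.
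So the $H_q$ generate a normal filter on $\Gamma$. Let $M$ be the symmetric extension given by $B\setminus\{0\}$, $\Gamma$, this filter, and
the same generic $G$. Since $H_r\subseteq K_r$, we have $N\subseteq M$. We show that $M$ is as in Theorem \ref{main}.

The following remark applies to both $N$ and $M$.
\begin{itemize}
\item[$(\dagger)$] If $\seq{\dot x_r\mid r\in\bbQ}\in V$ is a family of hereditarily symmetric names, and $g\dot x_r=\dot x_{g(r)}$ for all $r$ and all $g$
in some group of the filter, then the function $a_r\mapsto\dot x_r^G$ belongs to the model.
\end{itemize}
Indeed, that group fixes the name $\{\seq{\dot a_r,\dot x_r}^\bullet\mid r\in\bbQ\}^\bullet$.

\begin{lemma}\label{same}
$\ACWO$ holds in $M$, and $M$ and $N$ have the same sets of ordinals.
\end{lemma}
\begin{proof}
For $q<q'\le s$, let $\calE_s$ be the set of $e\in H_q$ with $e(s)\le q'$ and $eH_se^{-1}=H_{e(s)}$.
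By Lemma \ref{group}(3), this set satisfies the hypothesis of Lemma \ref{rec}.

Suppose $\dot X$ is fixed by $H_q$, $\dot x$ is hereditarily symmetric, and $p\in G$ forces $\dot x\in\dot X$.
Choose $s\ge q'$ such that $K_s$ fixes $p$ and $H_s$ fixes $\dot x$, and then $e\in\calE_s$ with $ep\in G$.
Then $(e\dot x)^G\in\dot X^G$, and $e\dot x$ is fixed by $H_{e(s)}\supseteq H_{q'}$.
So every non-empty set supported by $H_q$ has an element supported by $H_{q'}$, and $\ACWO$ follows as in Lemma \ref{Nwo}.

Next let $c\in\overline B$ be fixed by $H_q$. For $p\le c$ in $B$ and large $s$, we have $\pi_{q'}(p)\le\bigvee_{e\in\calE_s}ep\le c$.
So $c$ is the join of these $\pi_{q'}(p)$, and is therefore fixed by $K_{q'}$.
Consequently, if $x\subseteq\la$ has a name $\dot x$ fixed by $H_q$, then the name
$\{\seq{\check\alpha,p}\mid\alpha<\la,\ p\in B,\ 0\ne p\le\bv{\check\alpha\in\dot x}\}$ for $x$ is fixed by $K_{q'}$. Hence $x\in N$.
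\end{proof}

In particular, if a set is well-orderable in $N$, then all of its subsets in $M$ belong to $N$.
A filter over an ordinal in $M$ need not belong to $N$, so the next lemma requires an argument.

\begin{lemma}\label{Mbpi}
$\BPI(\la)$ holds in $M$ for every ordinal $\la$.
\end{lemma}
\begin{proof}
Let $P_{a_r}$ be the set of subsets of $\la$ in $N$ which are supported by $K_r$.
If $\calN$ is adequate for $\p(\la)^N$ in the system of $N$, and $\calN_r$ consists of its elements fixed by $K_r$, then
$P_{a_r}=\p(\la)^N\cap\calN_r^G$ and $g\calN_r=\calN_{g(r)}$. By $(\dagger)$ and Fact \ref{basic},
$\seq{P_a\mid a\in A}$ is, in $N$, an increasing family of well-orderable subalgebras of $\p(\la)$. Its union is $\p(\la)^N=\p(\la)^M$.

\begin{claim}
In $N$ there is a function $\Psi$ which assigns to each $a\in A$ and each filter $F$ of $P_a$ an ultrafilter $\Psi(a,F)\supseteq F$ of $P_a$, such that
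$\Psi(b,F)\cap P_a=\Psi(a,F\cap P_a)$ whenever $a<b$ and $F$ is a filter of $P_b$.
\end{claim}
\begin{proof}
Work in $N$. The requirements form a propositional theory in the variables ``$X\in\Psi(a,F)$''.
By $\BPI$ it suffices to meet them on a finite set of pairs $(a,F)$. Call the first coordinates of these pairs the levels.
We may assume that with $(b,F)$ the set contains $(a,F\cap P_a)$ for each level $a<b$.

We proceed by induction on the levels. At the least level, take any ultrafilter extensions.
Now consider $(b,F)$, let $a$ be the level preceding $b$, and let $D=\Psi(a,F\cap P_a)$.
If $X\in D$ were disjoint from a member of $F$, then $\la\setminus X\in F\cap P_a\subseteq D$, which is absurd.
So $D\cup F$ extends to an ultrafilter $\Psi(b,F)$ of $P_b$, and its intersection with $P_a$ is $D$.
Coherence with the lower levels follows from the induction hypothesis.
\end{proof}

Let $F$ be a filter over $\la$ in $M$. Each $F\cap P_a$ belongs to $N$ by Lemma \ref{same}.
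So in $M$ we can form $\bigcup_{a\in A}\Psi(a,F\cap P_a)$. This is an increasing union of ultrafilters of the $P_a$,
hence an ultrafilter over $\la$ extending $F$.
\end{proof}

For $X,Y\subseteq A$, write $X\sim Y$ if $X\sd Y$ is bounded above in $A$.

\begin{lemma}\label{flip}
In $M$ there is no $\sim$-invariant family $W\subseteq\p(A)$ which contains exactly one of $X$ and $A\setminus X$ for each $X\subseteq A$.
In particular, no ultrafilter over $A$ contains all the sets $\{b\in A\mid b\ge a\}$.
\end{lemma}
\begin{proof}
Suppose $\dot W$ is a name for such a family, fixed by $H_q$. Take $s>q$, and let $\dot X=\{\dot a_y\mid s\in\ell(y)\}^\bullet$.
This name is fixed by $H_s$, so $X=\dot X^G\in M$. Take $p\in G$ deciding $\dot X\in\dot W$, and $r\ge s$ such that $K_r$ fixes $p$.
Apply Lemma \ref{group}(2) to the identity on $(-\infty,r]$ and $u=\{s\}$. We obtain $g\in\Gamma\cap K_r$ with
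\[
\ell_r(g(y))=\ell_r(y)\sd\{s\}\quad\text{for all }y>r.
\]
Since $s>q$, we have $g\in H_q$. Thus $g$ fixes $p$ and $\dot W$, so $(g\dot X)^G\in W$ if and only if $X\in W$.
But $(g\dot X)^G$ agrees with $A\setminus X$ above $a_r$, a contradiction.
\end{proof}

\begin{lemma}\label{bounded}
In $M$, let $U$ be an ultrafilter over $S$, and let $\seq{S_a\mid a\in A}$ be an increasing family with union $S$. Then $S_a\in U$ for some $a$.
\end{lemma}
\begin{proof}
By compactness in $N$, there is a function in $N$ which assigns to each non-empty proper initial segment $Y$ of $A$
an ultrafilter $D_Y$ over $Y$ containing $\{b\in Y\mid b\ge a\}$ for all $a\in Y$.
By Lemma \ref{same}, $M$ and $N$ have the same subsets of $A$ bounded above.
So $D_Y$ is defined for every such $Y$ in $M$, and is an ultrafilter in $M$.

Work in $M$, and suppose that no $S_a$ is in $U$. For $x\in S$, the set $Y(x)=\{a\in A\mid a\le a_0\text{ or }x\notin S_a\}$ is
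a non-empty proper initial segment. Hence
\[
W=\bigl\{X\subseteq A\bigm|\{x\in S\mid X\cap Y(x)\in D_{Y(x)}\}\in U\bigr\}
\]
is an ultrafilter over $A$. Given $a\in A$, we have $a\in Y(x)$ for $U$-almost all $x$, and so $\{b\mid b\ge a\}\in W$.
This contradicts Lemma \ref{flip}.
\end{proof}

\begin{lemma}\label{conc}
In $M$, every ultrafilter contains a well-orderable set.
\end{lemma}
\begin{proof}
Let $U$ be an ultrafilter over $S$, and let $\calN$ be adequate for $S$ in the system of $M$.
Let $\calN_{q,r}$ be the set of names in $\calN$ fixed by $H_{q,r}$, and let $\calN_q=\bigcup_r\calN_{q,r}$.
These sets increase with $q$ and $r$, and $\bigcup_q\calN_q=\calN$.

By Lemma \ref{group}(1), $g\calN_q=\calN_{g(q)}$ for all $g\in\Gamma$. So $a_q\mapsto S\cap\calN_q^G$ is in $M$ by $(\dagger)$,
and Lemma \ref{bounded} gives $q$ with $S'=S\cap\calN_q^G\in U$.

Fix this $q$. For $g\in H_q$ we have $gH_{q,r}g^{-1}=H_q\cap K_{g(r)}$, so $g\calN_{q,r}=\calN_{q,g(r)}$.
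Hence $a_r\mapsto S\cap\calN_{q,r}^G$ is also in $M$. Applying Lemma \ref{bounded} to the restriction of $U$ to $S'$,
we find $r$ with $S\cap\calN_{q,r}^G\in U$. This set is well-orderable by Fact \ref{basic}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Work in $M$. Clauses (2) and (3) are Lemmas \ref{Mbpi} and \ref{conc}.
We have $\ACWO$ by Lemma \ref{same}, and together with (3) and Fact \ref{los} it gives $\LT$.

A choice function for the pairs $\{[X]_\sim,[A\setminus X]_\sim\}$, where $X\subseteq A$, would produce a family excluded by Lemma \ref{flip}. So $\AC_2$ fails.
By (2) and the same lemma, no well-orderable subset of $A$ is cofinal.
Thus $A$ is uncountable, while all of its well-orderable subsets are countable.
Since $\DC_{\om_1}$ would give an injection of $\om_1$ into $A$, it fails.
\end{proof}

We have made no attempt to control which reals $B$ adds or which cardinals it collapses, and the following remains open.

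\begin{question}
Is $\ZF+\LT+\forall\la\,\BPI(\la)+\neg\AC$ consistent with $\DC_{\om_1}$? Is it consistent with a well-ordering of the reals?
\end{question}

\section{Choiceless models of $\LT$ (II)}\label{sec6}
We now prove Theorem \ref{dc}. The supports below are small well-founded subtrees, as in Jensen's model of Countable Choice without $\DC$
(\cite{Je}; see \cite[Chapter 8]{J}). At each node we put a copy of the Feferman-type construction of \cite{HK} and \cite{U}.
The pairs in Lemma \ref{fail} and the proof of Lemma \ref{small} are adapted from \cite{U}. The main new step is Lemma \ref{conc2}.

Let $V$ and $\ka$ be as in the theorem. In $V$, let $R$ be the group $\seq{\p(\ka),\sd}$ and $T={}^{<\om}R$.
Call a set \emph{small} if it has size $<\ka$, and call the sets $\ka\setminus\xi$ for $\xi<\ka$ \emph{tails}.
Let $\bbP$ be the set of small partial functions from $T\times\ka$ to $2$, ordered by extension.
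It is $\ka$-closed, so it adds no sequences of length $<\ka$ of elements of $V$.

Each $f:T\to R$ determines an automorphism $g$ of the tree $T$ by
\[
g(\emptyset)=\emptyset,\qquad g(t\cc a)=g(t)\cc(a\sd f(t)).
\]
We write $f=f_g$. These automorphisms form a group $\calG$, with $f_{hg}(t)=f_g(t)\sd f_h(g(t))$.
It acts on $\bbP$ as follows: $gp$ is defined at $\seq{g(t),\beta}$ just when $p$ is defined at $\seq{t,\beta}$,
and the two values differ just when $\beta\in f_g(t)$.

A \emph{support} is a small non-empty $E\subseteq T$ which is closed under initial segments and has no infinite branch.
Let $\partial E$ be the set of minimal nodes of $T\setminus E$, and let
\[
\fix(E)=\{g\in\calG\mid f_g(t)=\emptyset\text{ for all }t\in E\}.
\]
This is the pointwise stabilizer of $E\cup\partial E$, so $g\,\fix(E)\,g^{-1}=\fix(gE)$.
The union of two supports is a support, so these groups generate a normal filter.
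Fix a $V$-generic $G\subseteq\bbP$, and from now on let $M$ be the resulting symmetric extension.

Let $c_t=\{\beta\mid(\bigcup G)(t,\beta)=1\}$, $x_{t\cc a}=c_t\sd a$, and $x_\emptyset=\emptyset$.
The $x_s$ are forced to be pairwise distinct. Put $\dot x_\emptyset=\check\emptyset$, and let $\dot x_{t\cc a}$ consist of the pairs $\seq{\check\beta,p}$ such that
either $p(t,\beta)=1$ and $\beta\notin a$, or $p(t,\beta)=0$ and $\beta\in a$.
These names are hereditarily symmetric, and $g\dot x_s=\dot x_{g(s)}$.

For a set $C$ of pairwise incomparable nodes and $a\in R$, let $\tau_{C,a}$ be the $g\in\calG$ such that $f_g$ is $a$ on $C$ and $\emptyset$ elsewhere.
It moves only nodes strictly above a node $t\in C$, by translating the entry following $t$ by $a$.
A subgroup $Z$ of $R$ \emph{covers} a set of nodes if it contains all their entries, and covers a condition if it covers the nodes occurring in its domain.
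Every small set of nodes is covered by a small subgroup.

\begin{lemma}\label{move}
\begin{enumerate}
\item Let $Z$ be a small subgroup covering $p\in\bbP$, let $C$ be as above, and let $\mu<\ka$. There are tails $a_\alpha\notin Z$ for $\alpha<\mu$,
lying in distinct cosets of $Z$, such that $p\cup\bigcup_{\alpha<\mu}\tau_{C,a_\alpha}p$ is a condition.
\item If $p$ forces a statement about names fixed by $\fix(E)$, then so does $p\restriction(E\times\ka)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) There are $\ka$ tails which omit all second coordinates of elements of $\dom(p)$, and cosets of $Z$ are small. So we can choose the $a_\alpha$ among these tails.
At nodes not strictly above $C$, all the conditions agree with $p$. Strictly above $C$ their domains are pairwise disjoint,
since the entries following the node of $C$ lie in different cosets.

(2) By the symmetry lemma, it suffices to show that if $p$ and $p'$ are compatible on $E\times\ka$, then $gp$ is compatible with $p'$ for some $g\in\fix(E)$.
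Take a small $Z$ covering both. For $t\in\partial E$ choose $f_g(t)\notin Z$ so that, for $\seq{t,\beta}\in\dom(p)\cap\dom(p')$,
we have $\beta\in f_g(t)$ if and only if $p(t,\beta)\neq p'(t,\beta)$. Let $f_g$ be $\emptyset$ elsewhere.
Then $gp$ and $p'$ are compatible on $(E\cup\partial E)\times\ka$ and have disjoint domains outside it.
\end{proof}

\begin{lemma}\label{acmu}
In $M$, every sequence of non-empty sets of length $\mu<\ka$ has a choice function.
\end{lemma}
\begin{proof}
Let $\dot X$ be a name for the sequence, fixed by $\fix(E)$. By closure, there are $p\in G$ and a sequence $\seq{\dot y_\alpha\mid\alpha<\mu}\in V$ of
hereditarily symmetric names such that $p\Vdash\dot y_\alpha\in\dot X(\check\alpha)$ for all $\alpha$.
Take supports $F_\alpha\supseteq E$ such that $\fix(F_\alpha)$ fixes $\dot y_\alpha$.

Let $p'\le p$, and let $Z$ be a small subgroup covering $p'$ and all $F_\alpha$. Take $a_\alpha$ from Lemma \ref{move}(1) with $C=\partial E$,
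and put $g_\alpha=\tau_{\partial E,a_\alpha}\in\fix(E)$. We check that the small tree $F=E\cup\bigcup_\alpha g_\alpha F_\alpha$ is a support.
An infinite branch through $F$ would pass through a node $t\cc b$ with $t\in\partial E$.
There is only one $\alpha$ with $b\sd a_\alpha\in Z$, so the whole branch would lie in $g_\alpha F_\alpha$, which is impossible.

The name $\seq{g_\alpha\dot y_\alpha\mid\alpha<\mu}^\bullet$ is fixed by $\fix(F)$, and $p'\cup\bigcup_\alpha g_\alpha p'$ forces it to be a choice function.
Such conditions are dense below $p$.
\end{proof}

\begin{lemma}\label{fail}
$\DC$ and $\AC_{\ka,2}$ fail in $M$.
\end{lemma}
\begin{proof}
The set $\{x_s\mid s\in T\}$, with the order copied from $T$, is a tree in $M$ without maximal nodes.
If $\DC$ held, there would be $b:\om\to R$ with $\seq{x_{b\restriction n}\mid n<\om}\in M$, and $b\in V$ by closure.
Take a name $\dot y$ for this sequence fixed by $\fix(E)$, and $p$ forcing $\dot y(\check n)=\dot x_{b\restriction n}$ for all $n$.
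Since $E$ has no infinite branch, some $t=b\restriction n$ is in $\partial E$.
By Lemma \ref{move}(1), there is $g=\tau_{\{t\},a}$ with $a\ne\emptyset$ and $gp$ compatible with $p$.
As $g\in\fix(E)$, the conditions $p$ and $gp$ force different values for $\dot y$ at $n+1$, a contradiction.

Next fix in $V$ an ultrafilter $W$ over $\ka$ containing all tails. For $\alpha<\ka$ let $t_\alpha=\seq{\{\alpha\}}$, and consider the pair
\[
\bigl\{\{x_{t_\alpha\cc b}\mid b\in W\},\ \{x_{t_\alpha\cc b}\mid b\in R\setminus W\}\bigr\}.
\]
An element $g\in\fix(\{\emptyset\})$ interchanges the canonical names of its two members if $f_g(t_\alpha)\in W$, and fixes them otherwise.
So the sequence of these pairs is in $M$. Suppose a choice function has a name fixed by $\fix(E)$.
Take $\alpha$ with $t_\alpha\notin E$, and $p$ deciding the choice at $\alpha$. There is a tail $a$ such that $\tau_{\{t_\alpha\},a}p$ is compatible with $p$,
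but this condition forces the opposite choice.
\end{proof}

\begin{lemma}\label{small}
In $M$, every ultrafilter over an ordinal contains a small set.
\end{lemma}
\begin{proof}
Let $U$ be an ultrafilter over $\la$, with a name $\dot U$ fixed by $\fix(E)$.

First suppose $\la=\ka$. Fix $t\in\partial E$ and $p\in G$ deciding $\dot x_{t\cc\emptyset}\in\dot U$.
By Lemma \ref{move}(1) and genericity, there is a tail $a$ with $\tau_{\{t\},a}p\in G$.
So $c_t\in U$ if and only if $c_t\sd a\in U$. Hence the small set $\ka\setminus a$ is in $U$.

In general, let $V'$ be the extension of $V$ by the restriction of $G$ to $E\times\ka$.
All names for this restricted forcing are fixed by $\fix(E)$, so $V'\subseteq M$, and $U\cap V'\in V'$ by Lemma \ref{move}(2).
Also $V'$ satisfies $\ZFC$, and it has no $0^\#$ because set forcing cannot add $0^\#$.
In $V'$, take $X\in U\cap V'$ of least cardinality $\nu$, and suppose $\nu\ge\ka$.
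Then there is $h:X\to\ka$ in $V'$ such that $h^{-1}[\gamma]\notin U$ for all $\gamma<\ka$.
Indeed, if $\nu=\ka$ take a bijection. If $\nu>\ka$, take sets $X_\alpha\subseteq X$ from Fact \ref{donder} and put
$h(\xi)=\sup\{\alpha\mid\xi\in X_\alpha\}$, so that $h^{-1}[\gamma]\cap X_\gamma=\emptyset$.
Now $\{Y\subseteq\ka\mid h^{-1}[Y]\in U\}$, computed in $M$, contradicts the first case.
\end{proof}

We use this in the following form. Suppose $U$ is an ultrafilter in $M$, $J\in V$, and $\seq{S_j\mid j\in J}\in M$ has union in $U$.
Then $\bigcup_{j\in J_0}S_j\in U$ for some small $J_0\subseteq J$ in $V$.
To see this, well-order $J$ in $V$, and push $U$ forward by the map sending $x$ to the first $j$ with $x\in S_j$.

\begin{lemma}\label{conc2}
In $M$, every ultrafilter contains a well-orderable set.
\end{lemma}
\begin{proof}
Let $U$ be an ultrafilter over $S$, and let $\calN$ be adequate for $S$. For a support $E$ and a small $C\subseteq\partial E$,
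let $\calN(E,C)$ be the set of names in $\calN$ which are fixed by $\fix(F)$ for some support $F\supseteq E$ with $F\cap\partial E\subseteq C$.
Put $S(E,C)=S\cap\calN(E,C)^G$. We have $g\calN(E,C)=\calN(gE,gC)$ for $g\in\calG$.
Since $\fix(E)$ fixes $E\cup\partial E$ pointwise, for each $E$ the map $C\mapsto S(E,C)$ is in $M$.

\begin{claim}
If $D,D'\subseteq\partial E$ are small and disjoint, then $\fix(E)$ supports every $x\in S(E,D)\cap S(E,D')$.
\end{claim}
\begin{proof}
Take names $\dot x\in\calN(E,D)$ and $\dot y\in\calN(E,D')$ for $x$, and $p\in G$ forcing $\dot x=\dot y$.
Let $T_D$ be the set of nodes equal to or above a node of $D$.
Each $g\in\fix(E)$ factors as $g_1g_2$, where $f_{g_1}$ agrees with $f_g$ on $T_D$, $f_{g_2}$ agrees with $f_g$ off $T_D$, and both are $\emptyset$ elsewhere.
Then $g_2\dot x=\dot x$ and $g_1\dot y=\dot y$. So $g_1p$ forces $g\dot x=\dot y$.
Moreover, $g_1p$ coincides with $gp$ on $T_D\times\ka$ and with $p$ elsewhere.
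Hence if $gp\in G$, then $g_1p\in G$ and $(g\dot x)^G=x$.

It follows that $\{\seq{g\dot x,gp}\mid g\in\fix(E)\}$ is a name for $\{x\}$. It is hereditarily symmetric and fixed by $\fix(E)$,
so Fact \ref{basic}(1) finishes the proof.
\end{proof}

Now choose $E$ such that $\fix(E)$ fixes names $\dot S$ and $\dot U$ for $S$ and $U$.
The sets $S(E,C)$ cover $S$ and increase with $C$. By the remark before the lemma and the regularity of $\ka$, there is a small $C\subseteq\partial E$ with $S(E,C)\in U$.
Let $E^+=E\cup C$, which is a support. The set $S(E,C)$ is covered by the sets $S(E^+,D)$, where $D$ ranges over the small sets of immediate successors of nodes in $C$.
So, in the same way, $S(E^+,D)\in U$ for one such $D$.

Take $p\in G$ forcing $\dot S\cap\calN(E^+,D)^\bullet\in\dot U$. For any $p'\le p$, apply Lemma \ref{move}(1) with a subgroup covering $p'$ and $D$.
This gives $g=\tau_{C,a}$ such that $gp'$ is compatible with $p'$ and $gD\cap D=\emptyset$.
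By genericity there is $g=\tau_{C,a}$ with $gp\in G$ and $gD\cap D=\emptyset$. Since $g\in\fix(E)$ and $gE^+=E^+$, we get $S(E^+,gD)\in U$.
Thus $S(E^+,D)\cap S(E^+,gD)\in U$. By the claim, all elements of this set are supported by $\fix(E^+)$, so it is well-orderable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dc}]
By Lemmas \ref{conc2} and \ref{small}, every ultrafilter in $M$ contains a well-orderable set of size $<\ka$.
So $\LT$ holds by Lemma \ref{acmu} and Fact \ref{los}.
For $\la<\ka$, the set $\p(\la)^M=\p(\la)^V$ is well-orderable, which gives $\BPI(\la)$.
By Countable Choice every infinite set has a countably infinite subset, so $\BPI(\om)$ gives $\WUF$.
Clause (3) is Lemma \ref{fail}.
\end{proof}

\end{document}
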